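\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Scholium}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cwikel-Solomyak estimates via sums of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Solomyak and of Sukochev and Zanin for the operator $(1-\Delta_{\mathbb{T}^d})^{-\frac d4}M_f(1-\Delta_{\mathbb{T}^d})^{-\frac d4}$ in the ideal $\mathcal{L}_{1,\infty}$, where $f\in L\log L$ and $d$ is arbitrary. For $f\geq0$, the sum of the $n$ largest eigenvalues of this operator differs from the sum of its first $n$ diagonal entries by a bounded amount. The estimate follows by subtracting two such sums. The only tool is Ky Fan's maximum principle. The same argument proves the weighted estimate of Sukochev and Zanin on $\mathbb{R}^d$.
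\end{abstract}

\maketitle

\section{Introduction}

The Birman-Schwinger principle reduces the counting of negative eigenvalues of a Schr\"odinger operator to the study of a product $M_fg(\nabla)$ of a multiplication operator and a Fourier multiplier. Cwikel \cite{Cwikel} estimated such products in the weak Schatten classes:
$$\|M_fg(\nabla)\|_{p,\infty}\leq c_{p,d}\|f\|_p\|g\|_{p,\infty},\quad 2<p<\infty.$$
This inequality breaks down at $p=2$, the exponent needed for Schr\"odinger operators in the plane and for Connes' integration formula. For $g(t)=(1+|t|^2)^{-\frac d4}$ and even $d$, Solomyak \cite{Sol94,Sol95} found a substitute which involves the space $L\log L$. Sukochev and Zanin \cite[Theorem 1.1]{SZ} established it in every dimension, in the following form.

\begin{thm}\label{torus thm}
Let $d\in\mathbb{N}$ and $M(t)=t\log(e+t)$. Every $f\in L_M(\mathbb{T}^d)$ satisfies
$$\Big\|(1-\Delta_{\mathbb{T}^d})^{-\frac d4}M_f(1-\Delta_{\mathbb{T}^d})^{-\frac d4}\Big\|_{1,\infty}\leq c_d\|f\|_{L_M(\mathbb{T}^d)}.$$
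\end{thm}

The purpose of this paper is to give a simpler proof of this theorem. It yields $c_d=16\cdot5^{\frac d2}$.

We know of two earlier methods. The one in \cite{Sol94,Sol95,SZ} descends from the piecewise polynomial approximation of Birman and Solomyak \cite{BS67}. It combines Trudinger's inequality, a Poincar\'e inequality of order $\frac d2$ and a Besicovitch covering adapted to $f$. See \cite{RS,Ponge} for extensions of the estimate to singular measures and to manifolds.

A much simpler method, which also covers quantum tori, was recently found by Liu and Zhang \cite{LZ}. They split $M_{f^{1/2}}(1-\Delta)^{-\frac d4}$ into a finite rank operator, a bounded cutoff and a Hilbert-Schmidt remainder. The cutoff is controlled by adapting the multiplicative convolution argument with which Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV} bound maximal Fourier multipliers. Our proof, like theirs, uses no coverings or Sobolev embeddings, and its logarithm comes from a truncated harmonic sum. It also dispenses with their decomposition and with the boundedness theorem for the cutoff. The only operator norm that we estimate directly is that of a diagonal operator.

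The paper \cite{SZ} contains two further theorems, both on $\mathbb{R}^d$, and we prove these as well. The first says that the distribution of $f$ alone does not control the operator.

\begin{thm}\label{negative thm}
The quantity
$$\Big\|(1-\Delta_{\mathbb{R}^d})^{-\frac d4}M_f(1-\Delta_{\mathbb{R}^d})^{-\frac d4}\Big\|_{1,\infty}$$
is unbounded as $f$ runs over the indicators of sets of measure $1$. In particular, it is not dominated by the quasi-norm of $f$ in any symmetric quasi-Banach function space on $\mathbb{R}^d$.
\end{thm}

The second says that a logarithmic weight restores the estimate.

\begin{thm}\label{rd thm}
Let $d\in\mathbb{N}$ and $M(t)=t\log(e+t)$. Every $f\in L_M(\mathbb{R}^d)$ satisfies
$$\Big\|(1-\Delta_{\mathbb{R}^d})^{-\frac d4}M_f(1-\Delta_{\mathbb{R}^d})^{-\frac d4}\Big\|_{1,\infty}\leq c_d\Big(\|f\|_{L_M(\mathbb{R}^d)}+\int_{\mathbb{R}^d}|f(x)|\log(1+|x|)dx\Big).$$
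\end{thm}

For $d=2$, the right hand side goes back to the eigenvalue bound of Shargorodsky \cite{Shar}. In \cite{SZ}, Theorem \ref{rd thm} is reduced to Theorem \ref{torus thm} by inversion in the unit sphere and complex interpolation. Here both theorems come from one argument, with different test vectors.

\subsection{Strategy of the proof}

Let $f\geq0$ and let $T$ be the operator in Theorem \ref{torus thm}. One would like to treat indicators first and then integrate over the level sets of $f$. The obstacle is that $\mathcal{L}_{1,\infty}$ is not normable. The sum $S_n(T)$ of the $n$ largest eigenvalues does satisfy the triangle inequality. However, the bound $S_n(T)=O(\log n)$ only places $T$ in the larger Dixmier-Macaev ideal $\mathcal{M}_{1,\infty}$. On $\mathbb{R}^d$, that weaker conclusion is due to Lord, Sukochev and Zanin \cite{LSZ}.

Our observation is that the leading term in the upper bound for $S_n(T)$ is linear in $f$. It therefore survives the integration over level sets without loss, and it coincides with the lower bound given by the diagonal of $T$ in the Fourier basis. This gives
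\begin{equation}\label{two sided}
0\leq S_n(T)-S_n\big((1-\Delta_{\mathbb{T}^d})^{-\frac d2}\big)\int_{\mathbb{T}^d}f\leq 3\cdot5^{\frac d2}\|f\|_{L_M},\quad n\geq1.
\end{equation}
The logarithms now cancel in $S_{2n}(T)-S_n(T)$. This difference is at least $n$ times the $2n$-th eigenvalue, and Theorem \ref{torus thm} follows. On $\mathbb{R}^d$ the upper bound is the same, and the weight $\log(1+|x|)$ enters only through the lower bound.

The separate steps are classical. The upper bound for an indicator is in the manner of Berezin \cite{Berezin} and of Li and Yau \cite{LY}. Testing on exponentials is familiar from Kr\"oger's bound for Neumann eigenvalues \cite{Kroger}. The passage from level sets to $L\log L$ is as in Yano's extrapolation theorem \cite{Yano}. Upper bounds for $S_n(T)$ with the semiclassical leading coefficient are dual to Moser-Trudinger inequalities for orthonormal families, studied in the plane in \cite{ANN,NT}. Eigenvalue sums are compared with diagonal sums up to $O(1)$ in \cite{KLPS}, for a class of operators which includes $M_f(1-\Delta)^{-\frac d2}$ with $f\in L_2$. To our knowledge, the use of such a comparison to prove the $L\log L$ estimate is new.

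\section{Preliminaries}

We write $c_d$ for positive constants which depend only on $d$ and need not be the same at each occurrence. The torus $\mathbb{T}^d=\mathbb{R}^d/2\pi\mathbb{Z}^d$ carries the normalised Haar measure, and $\mathbb{R}^d$ carries the Lebesgue measure. Either of these measure spaces is denoted by $(\Omega,\nu)$.

\subsection{Function spaces}

From now on, $M(t)=t\log(e+t)$. The Orlicz space $L_M(\Omega)$ consists of the measurable functions with finite norm
$$\|f\|_{L_M}=\inf\Big\{\lambda>0:\ \int_\Omega M\Big(\frac{|f|}{\lambda}\Big)\leq1\Big\}.$$
If $\|f\|_{L_M}=1$, then $\int_\Omega M(|f|)\leq1$ by monotone convergence. Since $M(t)\geq t$, we have $\|f\|_1\leq\|f\|_{L_M}$.

General symmetric spaces occur only in Theorem \ref{negative thm}. A non-zero space of this kind contains the indicators of all sets of measure $1$ and assigns the same quasi-norm to all of them.

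\subsection{Trace ideals}

Let $\mu(0,T)\geq\mu(1,T)\geq\cdots$ be the singular values of a compact operator $T$. Set
$$\|T\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,T),\qquad S_n(T)=\sum_{k=0}^{n-1}\mu(k,T).$$
The ideal $\mathcal{L}_{1,\infty}$ is defined by the condition $\|T\|_{1,\infty}<\infty$. The operator norm is denoted by $\|\cdot\|_\infty$. We use the standard relations (see \cite[Chapter II]{GK})
$$\mu(k,X^*X)=\mu(k,XX^*)=\mu(k,X)^2,\qquad \mu(2k,XY)\leq\mu(k,X)\mu(k,Y).$$
Ky Fan's maximum principle \cite{Fan} states that, for compact $T\geq0$,
\begin{equation}\label{ky fan}
S_n(T)=\sup\sum_j\langle Tu_j,u_j\rangle,
\end{equation}
where the supremum is over orthonormal systems $(u_j)$ with at most $n$ members.

\subsection{Reduction to positive functions}\label{positive subsection}

Let $G$ be a bounded positive operator on $L_2(\Omega)$. As usual, $GM_fG$ denotes the operator with quadratic form $u\mapsto\int_\Omega f|Gu|^2$. Suppose that the form corresponding to $|f|$ defines a compact operator. Then $X=M_{|f|^{1/2}}G$ is compact and $GM_fG=X^*M_{{\rm sgn}(f)}X$. Hence $\mu(2k,GM_fG)\leq\mu(k,X)^2=\mu(k,GM_{|f|}G)$, and so
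$$\|GM_fG\|_{1,\infty}\leq2\|GM_{|f|}G\|_{1,\infty}.$$
Thus it is enough to prove Theorems \ref{torus thm} and \ref{rd thm} for $f\geq0$.

\section{Berezin-type theorem on sums of eigenvalues}\label{sum section}

Let $(P_k)_{k\geq1}$ be pairwise orthogonal projections on $L_2(\Omega)$ such that
\begin{equation}\label{density}
{\rm Tr}(M_{\chi_E}P_kM_{\chi_E})=\nu(E)\quad\mbox{whenever }\nu(E)<\infty.
\end{equation}
On the torus, these will be the rank one projections onto the exponentials. Given numbers $0\leq a_k\leq\frac1k$, set
$$G=\sum_{k\geq1}a_k^{\frac12}P_k,\qquad A_n=\sum_{k=1}^na_k.$$

\begin{thm}\label{upper thm}
If $0\leq f\in L_M(\Omega)$, then $GM_fG$ is a compact operator and
$$S_n(GM_fG)\leq A_n\int_\Omega f+3\|f\|_{L_M},\quad n\geq1.$$
\end{thm}

We begin with indicators.

\begin{lem}\label{indicator lemma}
If $\nu(E)<\infty$, then $GM_{\chi_E}G$ is compact and
$$S_n(GM_{\chi_E}G)\leq\nu(E)(A_n+\log r)+\frac1r,\quad n\geq1,\quad r\geq1.$$
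\end{lem}
\begin{proof}
Put $p=M_{\chi_E}$ and write
$$pG^2p=\sum_{k\leq nr}a_k\,pP_kp+p\Big(\sum_{k>nr}a_kP_k\Big)p.$$
Both terms are positive. The first has trace $\nu(E)\sum_{k\leq nr}a_k\leq\nu(E)(A_n+\log r)$, and the second has norm at most $\frac1{nr}$. Since $r$ is arbitrary, $pG^2p$ is compact. By \eqref{ky fan}, $S_n(pG^2p)$ is at most the trace of the first term plus $n$ times the norm of the second. Finally, $GpG=(Gp)(Gp)^*$ has the same singular values as $pG^2p=(Gp)^*(Gp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper thm}]
By homogeneity, assume that $\|f\|_{L_M}=1$. For $t>0$, let $E_t=\{f>t\}$ and $T_t=GM_{\chi_{E_t}}G$. Since $f=\int_0^\infty\chi_{E_t}dt$, we have
\begin{equation}\label{layer cake}
\int_\Omega f|Gu|^2=\int_0^\infty\langle T_tu,u\rangle dt,\quad u\in L_2(\Omega).
\end{equation}
Lemma \ref{indicator lemma} with $r=(1+t)^2$ gives
\begin{align*}
\int_0^\infty S_n(T_t)dt&\leq\int_0^\infty\Big(\nu(E_t)\big(A_n+2\log(1+t)\big)+\frac1{(1+t)^2}\Big)dt\\
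&\leq A_n\int_\Omega f+2\int_\Omega f\log(1+f)+1\leq A_n\int_\Omega f+3.
\end{align*}
The case $n=1$ shows that $\int_0^\infty\|T_t\|_\infty dt<\infty$. So the form \eqref{layer cake} is bounded and, by dominated convergence, tends to zero along weakly null sequences. That is, $GM_fG$ is compact. By \eqref{ky fan} and \eqref{layer cake}, $S_n(GM_fG)\leq\int_0^\infty S_n(T_t)dt$.
\end{proof}

\section{Proof of Theorem \ref{torus thm}}\label{torus section}

We record the subtraction separately, because it is used again in Section \ref{rd section}. The numbers $A_n$ are as in Section \ref{sum section}.

\begin{fact}\label{subtraction}
Let $T$ be compact and let $\alpha,\beta,\gamma\geq0$. If
$$\alpha A_n-\gamma\leq S_n(T)\leq\alpha A_n+\beta,\quad n\geq1,$$
then $\|T\|_{1,\infty}\leq2(\alpha+\beta+\gamma)$.
\end{fact}
\begin{proof}
The hypothesis also holds for $n=0$, when both sums are empty. Let $N\geq1$ and $n=\lfloor\frac N2\rfloor$. Then $A_N-A_n\leq\frac{N-n}{n+1}\leq1$, so
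$$\frac N2\mu(N-1,T)\leq S_N(T)-S_n(T)\leq\alpha+\beta+\gamma.\qedhere$$
\end{proof}

List the points of $\mathbb{Z}^d$ as $z_1,z_2,\dots$ in order of non-decreasing length. The first $k$ of them lie in the cube $[-|z_k|,|z_k|]^d$, so $k\leq(1+2|z_k|)^d\leq5^{\frac d2}(1+|z_k|^2)^{\frac d2}$. From now on, we take
\begin{equation}\label{ak}
a_k=5^{-\frac d2}(1+|z_k|^2)^{-\frac d2}\leq\frac1k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{torus thm}]
Let $f\geq0$. Let $P_k$ be the projection onto $e_k(x)=e^{i\langle z_k,x\rangle}$, so that $G=5^{-\frac d4}(1-\Delta_{\mathbb{T}^d})^{-\frac d4}$. Since $|e_k|=1$, condition \eqref{density} holds and
\begin{equation}\label{diagonal}
\langle GM_fGe_k,e_k\rangle=a_k\int_{\mathbb{T}^d}f.
\end{equation}
By \eqref{ky fan} and Theorem \ref{upper thm},
$$A_n\int_{\mathbb{T}^d}f\leq S_n(GM_fG)\leq A_n\int_{\mathbb{T}^d}f+3\|f\|_{L_M},\quad n\geq1,$$
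which is \eqref{two sided}. Scholium \ref{subtraction} gives $\|GM_fG\|_{1,\infty}\leq8\|f\|_{L_M}$. By Subsection \ref{positive subsection}, the theorem holds for every complex-valued $f$ with $c_d=16\cdot5^{\frac d2}$.
\end{proof}

\begin{rem}
The argument does not rely on commutativity. On a quantum torus with trace $\tau$, let $e_k$ be the unitary Fourier monomials, let $M_f$ be left multiplication by $f\geq0$, and replace $\chi_{E_t}$ by the spectral projection $p=\chi_{(t,\infty)}(f)$. Then \eqref{density} and \eqref{diagonal} become $\tau(e_k^*pe_k)=\tau(p)$ and $\tau(e_k^*fe_k)=\tau(f)$, while \eqref{layer cake} is the spectral theorem. Writing a general $f$ as a combination of four positive elements, one recovers the estimate of \cite{LZ} on quantum tori.
\end{rem}

\section{Weighted estimate for $\mathcal{L}_{1,\infty}$ in $\mathbb{R}^d$}\label{rd section}

Here we prove Theorem \ref{rd thm}. We keep $z_k$ and $a_k$ from \eqref{ak}.

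\subsection{Test vectors}

Let $P_k$ be the Fourier multiplier on $L_2(\mathbb{R}^d)$ whose symbol is the indicator of the cube $K_k=2\pi z_k+[-\pi,\pi)^d$. These cubes partition $\mathbb{R}^d$. Set
$$\psi(x)=\prod_{j=1}^d\frac{\sin(\pi x_j)}{\pi x_j},\qquad e_{k,l}(x)=e^{2\pi i\langle z_k,x\rangle}\psi(x-l),\quad k\geq1,\quad l\in\mathbb{Z}^d.$$
The unitary Fourier transform of $e_{k,l}$ is $(2\pi)^{-\frac d2}e^{-i\langle l,\xi\rangle}\chi_{K_k}(\xi)$. Hence $(e_{k,l})_{l\in\mathbb{Z}^d}$ is an orthonormal basis in the range of $P_k$, the one from the sampling theorem. The numbers $\psi(x-l)$ are the Fourier coefficients of $\xi\mapsto e^{i\langle x,\xi\rangle}$ on $[-\pi,\pi]^d$, so Parseval's identity gives
\begin{equation}\label{partition}
\sum_{l\in\mathbb{Z}^d}\psi^2(x-l)=1,\quad x\in\mathbb{R}^d.
\end{equation}
Thus ${\rm Tr}(M_{\chi_E}P_kM_{\chi_E})=\sum_l\int_E|e_{k,l}|^2=\nu(E)$, and Theorem \ref{upper thm} applies to $G=\sum_ka_k^{1/2}P_k$. The next lemma provides the matching lower bound.

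\begin{lem}\label{lower lemma}
If $0\leq f\in L_M(\mathbb{R}^d)$, then
$$S_n(GM_fG)\geq A_n\int_{\mathbb{R}^d}f-c_d\int_{\mathbb{R}^d}f(x)\big(1+\log(1+|x|)\big)dx,\quad n\geq1.$$
\end{lem}
\begin{proof}
Choose weights $w_l$, $l\in\mathbb{Z}^d$, proportional to $(1+|l|)^{-d-1}$ and with sum $1$. The orthonormal system $\{e_{k,l}:\ k\leq nw_l\}$ has at most $n$ members. By \eqref{ky fan},
$$S_n(GM_fG)\geq\int_{\mathbb{R}^d}f\rho,\qquad\rho(x)=\sum_{l\in\mathbb{Z}^d}\Big(\sum_{k\leq nw_l}a_k\Big)\psi^2(x-l).$$
Since $1+|l|\leq(1+|x|)(1+|x-l|)$, we have
$$\sum_{nw_l<k\leq n}a_k\leq1+\log\frac1{w_l}\leq c_d\big(1+\log(1+|x|)+\log(1+|x-l|)\big).$$
Multiply by $\psi^2(x-l)$, sum over $l$ and use \eqref{partition} to obtain
$$A_n-\rho(x)\leq c_d\Big(1+\log(1+|x|)+\sum_{l\in\mathbb{Z}^d}\psi^2(x-l)\log(1+|x-l|)\Big).$$
The last sum is bounded uniformly in $x$, because
$$\psi^2(y)\leq c_d\prod_{j=1}^d(1+|y_j|)^{-2},\qquad\log(1+|y|)\leq\prod_{j=1}^d(1+|y_j|)^{\frac12}.$$
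Hence $\rho(x)\geq A_n-c_d(1+\log(1+|x|))$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{rd thm}}

\begin{proof}[Proof of Theorem \ref{rd thm}]
We may assume that $f\geq0$ and that the right hand side is finite. Theorem \ref{upper thm}, Lemma \ref{lower lemma} and Scholium \ref{subtraction} give
$$\|GM_fG\|_{1,\infty}\leq c_d\Big(\|f\|_{L_M}+\int_{\mathbb{R}^d}f(x)\log(1+|x|)dx\Big).$$
If $\xi\in K_k$, then comparison of coordinates shows that $|\xi|\geq|z_k|$, so $(1+|\xi|^2)^{-\frac d2}\leq5^{\frac d2}a_k$. Therefore $(1-\Delta_{\mathbb{R}^d})^{-\frac d4}=5^{\frac d4}GB$ for a Fourier multiplier $B$ with $\|B\|_\infty\leq1$. The operator in the theorem equals $5^{\frac d2}B^*(GM_fG)B$, so its quasi-norm is at most $5^{\frac d2}\|GM_fG\|_{1,\infty}$.
\end{proof}

\section{No rearrangement invariant estimate holds in $\mathbb{R}^d$}

As in \cite{SZ}, the example is a union of many small sets. We move them far apart, which makes their interaction negligible.

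\begin{proof}[Proof of Theorem \ref{negative thm}]
Write $J=(1-\Delta_{\mathbb{R}^d})^{-\frac d2}$. Fix $n\geq2$, let $Q=n^{-\frac1d}[-\frac12,\frac12]^d$, and let $v=n^{\frac12}\chi_Q$. Then $\|v\|_2=1$ and
$$\hat v(\xi)=(2\pi)^{-\frac d2}n^{-\frac12}\psi\Big(\frac{\xi}{2\pi n^{1/d}}\Big).$$
Consequently,
$$\lambda:=\langle Jv,v\rangle\geq\frac{c_d}n\int_{|\xi|\leq n^{1/d}}(1+|\xi|^2)^{-\frac d2}d\xi\geq\frac{c_d\log n}{n}.$$

For $y\in\mathbb{R}^d$, set $v_j=v(\cdot-jy)$, $1\leq j\leq n$, and $E=\bigcup_{j=1}^n(jy+Q)$. If $|y|$ is large, then the $v_j$ are orthonormal and $\nu(E)=1$. We have
$$\langle Jv_j,v_k\rangle=\int_{\mathbb{R}^d}e^{i(k-j)\langle y,\xi\rangle}(1+|\xi|^2)^{-\frac d2}|\hat v(\xi)|^2d\xi.$$
By the Riemann-Lebesgue lemma, this $n\times n$ matrix tends to $\lambda$ times the identity as $|y|\to\infty$. Fix $y$ so large that all its eigenvalues exceed $\frac\lambda2$. The matrix is a compression of $M_{\chi_E}JM_{\chi_E}$, because every $v_j$ is supported in $E$. Hence
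$$\|J^{\frac12}M_{\chi_E}J^{\frac12}\|_{1,\infty}\geq n\,\mu(n-1,M_{\chi_E}JM_{\chi_E})\geq\frac{n\lambda}2\geq c_d\log n.$$
Since $n$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
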